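\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CM}{\mathcal M}
\newcommand{\CB}{\mathcal B}
\newcommand{\CT}{\mathcal T}
\newcommand{\CN}{\mathcal N}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\Jes}{\CJ_\omega^{\mathrm{es}}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Equisingular transversality]{Equisingular transversality of $J$-holomorphic curves}
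\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for a generic tame or compatible almost complex structure $J$, the simple $J$-holomorphic curves with prescribed singularity types form an embedded submanifold of the moduli space, and we compute its codimension. The type of a singular point records the characteristic exponents of all its branches and the orders of contact between them. In dimension four it is the topological type. This extends theorems of Oh and Shevchishin, whose conditions concern one branch at a time.

We also show that Oh's moduli spaces stay smooth when ramification points collide, and that the ramification strata form a Whitney stratification with an explicit algebraic local model. In dimension at least six, for any class represented by a connected embedded symplectic surface, all the collections of singularities allowed by our dimension formula occur for an open set of $J$.
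\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout, $(M,\omega)$ is a symplectic manifold of dimension $2n\ge4$, and $\CJ_\omega$ is the space of smooth $\omega$-tame almost complex structures, with the topology of $C^\infty$ convergence on compact sets. All statements and proofs apply equally to compatible structures. For a closed oriented surface $\Sigma$, possibly disconnected, and a class $\beta\in H_2(M;\Z)$, put
\[
\iota=c_1(\beta)+\tfrac12(n-3)\chi(\Sigma).
\]

\noindent{\bf Notation.} {\it We write $\CM(J;\beta)$ for the space of simple $J$-holomorphic maps $u:(\Sigma,j)\to M$ in class $\beta$, with $j$ varying, modulo reparametrization. Simple means that every component of $\Sigma$ contains an injective point. The expected dimension of this space is $2\iota$.}
\medskip

Oh \cite[Theorems 1.3 and 4.2]{Oh} proved that, for generic $J$, the curves with $k$ distinct marked points at which $du$ vanishes to orders at least $n_1,\dots,n_k$ form a manifold of dimension $2\iota+2k-2n\sum n_i$. The purpose of this paper is to replace these orders by complete singularity types, to let the marked points collide, and to decide which singularities occur.

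A point $p\in M$ is a \emph{singular point} of $u$ if $u^{-1}(p)$ contains a critical point or more than one point. A simple curve has finitely many singular points, each with finitely many preimages \cite{MW}, \cite[Appendix E]{MS}. The germs $(\C,0)\to(M,p)$ of $u$ at these preimages are its \emph{branches} at $p$. For two smooth germs $v,v':(\C,0)\to(M,p)$, let $o(v,v')$ be the vanishing order of $v-v'$ in any chart.

\begin{defn}\label{def:type}
Let $u_1,\dots,u_r$ be distinct branches at $p$, and let $m_i=o(u_i,p)$ be their multiplicities. With $\varphi,\psi$ ranging over holomorphic germs $(\C,0)\to(\C,0)$, put
\begin{align*}
e_i(\zeta)&=\frac1{m_i}\sup\{o(u_i\circ\varphi,u_i)\mid \varphi'(0)=\zeta\}
&&(\zeta^{m_i}=1,\ \zeta\ne1),\\
\kappa_{il}&=\frac1{m_im_l}\sup\{o(u_i\circ\varphi,u_l\circ\psi)\mid \ord\varphi=m_l,\ \ord\psi=m_i\}
&&(i\ne l).
\end{align*}
Let $E_i$ be the set of values of $e_i$. The \emph{type} of $(u_1,\dots,u_r)$ is $\tau=(m_i,E_i,\kappa_{il})$. The type of a singular point is that of all its branches, up to renumbering. The \emph{singularity profile} $\vec\tau$ of $u$ is the unordered list of the types of all its singular points.
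\end{defn}

These numbers are finite by Lemma \ref{lem:type}. For a complex curve, $E_i$ is the set of characteristic Puiseux exponents and $\kappa_{il}$ is the exponent of contact. For $n=2$ the type is equivalent to the embedded topological type, and for every $n$ to the outer bi-Lipschitz type of the image; see Remark \ref{rem:lipschitz}.

\begin{defn}\label{def:cod}
Given a type $\tau$, let $A_i$ be the set of rational $e\ge1$ that lie in the additive group generated by $1$ and $\{e'\in E_i\mid e'\le e\}$. Put $\kappa_1=1$ and $\kappa_i=\max_{l<i}\kappa_{il}$ for $i\ge2$. With $m=\sum m_i$, define
\begin{align*}
N(\tau)&=\sum_{i=1}^r\#\bigl\{e\in\tfrac1{m_i}\Z\cap[1,\infty)\bigm| e\notin A_i\text{ or }e<\kappa_i\bigr\},\\
\cod(\tau)&=n(m-1)-r+(n-1)N(\tau).
\end{align*}
For a profile, $\cod(\vec\tau)$ is the sum over its members.
\end{defn}

Proposition \ref{prop:model} shows that the numbering of the branches does not matter. Here are some values.
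\[
\begin{array}{l|l}
\text{singularity}&\cod\\ \hline
(t^{k+1},t^{k+2})&nk-1\\
(t^2,t^{2k+1})&(n-1)k\\
\text{two smooth branches with contact of order }k&(n-1)k-1\\
r\text{ smooth branches with distinct tangents}&(n-1)r-n\\
\text{the two branches }(t^2,t^3),\ (t^2,2t^3)&4n-3
\end{array}
\]
Let $\CM(J;\beta;\vec\tau)\subset\CM(J;\beta)$ be the set of curves with singularity profile $\vec\tau$. Our main theorem is the following.

\begin{thm}\label{thm:main}
There is a residual subset $\Jes\subset\CJ_\omega$ with the following property. For every $J\in\Jes$ and all $\Sigma$, $\beta$ and $\vec\tau$, the space $\CM(J;\beta)$ is a smooth manifold of dimension $2\iota$, and $\CM(J;\beta;\vec\tau)$ is an embedded submanifold of codimension $2\cod(\vec\tau)$.
\end{thm}

The closest earlier result is due to Shevchishin \cite[\S3]{Sh}. He showed that curves with cusps of prescribed order, or of prescribed Puiseux type, form immersed submanifolds of the universal moduli space. Theorem \ref{thm:main} allows any number of singular branches with arbitrary contacts between them, and gives embedded submanifolds of the unmarked moduli space. Among related results, Oh and Zhu \cite{OZ} treated $1$-jets, and Barraud \cite{Ba} gave a numerical criterion for smoothness under prescribed constraints in dimension four. Tangencies to a fixed complex submanifold are studied in \cite{CM,McS}. Zehmisch \cite{Ze} proved transversality for general $J$-independent submanifolds of jet spaces.

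The main step in our proof is to show that a singularity type is a smooth condition on jets, although $J$ is not integrable. We do this by deleting from the Taylor series of each branch all terms that involve $\bar t$. This operation commutes with holomorphic substitutions and preserves orders of contact, so it reduces the question to one about Puiseux series. Embeddedness needs two further facts: a marked singular point cannot slide along a fixed curve to first order, and no new singular point can split off from one whose type stays constant.

We next describe how Oh's strata fit together. Let $R(u)$ be the divisor of zeros of $du$. The unordered list $\vec n=(n_1,\dots,n_k)$ of its multiplicities is the \emph{ramification profile} of $u$. Let $\CM^{\vec n}(J;\beta)$ be the set of curves whose ramification profile is exactly $\vec n$.

\begin{thm}\label{thm:collision}
Let $J\in\Jes$.
\begin{enumerate}
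\item In the $k$-fold fiber product of the universal curve over $\CM(J;\beta)$, diagonals included, the set $\{(u,z_1,\dots,z_k)\mid\sum n_iz_i\le R(u)\}$ is a closed subset and a smooth submanifold of codimension $2n\sum n_i$.
\item The sets $\CM^{\vec n}(J;\beta)$ are embedded submanifolds of codimension $2\sum(nn_i-1)$. They form a Whitney stratification of $\CM(J;\beta)$, which is smoothly locally trivial along each stratum.
\item A curve with ramification profile $(n_1,\dots,n_k)$ lies in the closure of the stratum of $(n'_1,\dots,n'_{k'})$ if and only if there is a map $f:\{1,\dots,k'\}\to\{1,\dots,k\}$ with $\sum_{f(l)=i}n'_l\le n_i$ for all $i$.
\end{enumerate}
\end{thm}

Away from the diagonals, part (1) is Oh's theorem. Part (2) rules out singularities of the unmarked strata, a possibility left open in \cite[\S1]{Oh}. All three parts follow from a local normal form, Proposition \ref{prop:normal}.

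Finally, the dimension inequality has a converse.

\begin{thm}\label{thm:realize}
Fix $\Sigma$ and $\beta$.
\begin{enumerate}
\item For $J\in\Jes$, only finitely many singularity profiles occur in $\CM(J;\beta)$, and each satisfies $\cod(\vec\tau)\le\iota$.
\item Suppose $\Sigma$ is connected and $\cod(\vec\tau)\le\iota$. If $\CM(J_0;\beta;\vec\tau)\neq\emptyset$ for some $J_0\in\CJ_\omega$, then $J_0$ lies in the closure of an open set of $J$ with $\CM(J;\beta;\vec\tau)\ne\emptyset$.
\item Suppose $n\ge3$, $\Sigma$ is connected, and $\beta$ is represented by a symplectic embedding of $\Sigma$. Then there is a nonempty open set of $J$ for which every profile with $\cod(\vec\tau)\le\iota$ occurs in $\CM(J;\beta)$.
\end{enumerate}
\end{thm}

In the situation of (3), the largest number of ramification profiles that occur for a single $J\in\Jes$ is therefore exactly the number of unordered lists with $\sum(nn_i-1)\le\iota$. The bound in \cite[Theorem 1.5]{Oh} is the number of partitions of $\iota$. For $n=3$ and $\iota=10$ these numbers are $12$ and $42$. For arbitrary $J$, a bound on the total ramification in terms of area is given by Zhang \cite{Zh}. We do not treat multiple covers, and we do not determine the closure relations among the finer strata of Theorem \ref{thm:main}.

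Several of our tools are borrowed. Proposition \ref{prop:generic} is a variant of the transversality theorems of \cite{Oh,Ze}, and Wendl has also explained statements of this kind in expository notes. Its proof follows \cite{OZ,Oh} in using distributions with finite support. The comparison of a branch with its reparametrizations appears in \cite{MW,Sh,IS2}. The linearity of equisingularity in Puiseux coefficients is classical for plane curves; see \cite[\S II.2]{GLS}. The holomorphic structure used in Section \ref{sec:collision} is that of \cite{IS1}. The device of changing the normal derivative of $J$ along a fixed curve, used in Section \ref{sec:realize}, is familiar from \cite{Ta,We}.

\section{Holomorphic jets and singularity types}\label{sec:jets}

Fix a Riemannian metric on $M$ and a structure $J_*\in\CJ_\omega$, and regard $TM$ as a complex vector bundle by means of $J_*$. For $J\in\CJ_\omega$, the map $I_J=\frac12(1-J_*J)$ is complex linear from $(TM,J)$ to $(TM,J_*)$. It is invertible because $\omega(v,(J+J_*)v)>0$ for $v\neq0$. Hence $I_J\circ\exp_p^{-1}$ is a chart at $p$, with values in $T_pM\cong\C^n$, in which $J(0)=\sqrt{-1}$. We call it the \emph{standard chart}.

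Let $v:(\C,0)\to(M,p)$ be a smooth germ in the variable $t=t_1+\sqrt{-1}t_2$. Its \emph{holomorphic part} $v^\hol\in t\,\C[[t]]^n$ is obtained by setting $\bar t=0$ in its Taylor series in the standard chart. For any holomorphic germ $\varphi$ with $\varphi(0)=0$, invertible or not,
\begin{equation}\label{eq:subst}
(v\circ\varphi)^\hol=v^\hol\circ\varphi.
\end{equation}
Let $H^\rho\to M$ be the bundle of polynomials of degree at most $\rho$, without constant term, with coefficients in $TM$. We write $\ev(v)\in H^\rho$ for the truncation of $v^\hol$, together with its base point $p$. This is a version of the holomorphic jet of \cite{Oh}. A submanifold of $(H^\rho)^k$ is called \emph{invariant} if it is preserved by invertible holomorphic substitutions in each factor.

\begin{lem}\label{lem:contact}
Let $v,v':(\C,0)\to(M,p)$ be $J$-holomorphic. Then $o(v,v')=\ord(v^\hol-v'^\hol)$. If this number $k$ is finite, then in the standard chart $v-v'=bt^k+O(|t|^{k+1})$, where $bt^k$ is the leading term of $v^\hol-v'^\hol$.
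\end{lem}

\begin{proof}
The equation reads $2\delbar v=(\sqrt{-1}-J(v))\del_{t_2}v$. So $w=v-v'$ satisfies
\[
2\delbar w=(\sqrt{-1}-J(v))\del_{t_2}w+(J(v')-J(v))\del_{t_2}v'.
\]
If $w=O(|t|^k)$, the right side is $O(|t|^k)$, and hence the Taylor term of $w$ of degree $k$ is holomorphic. If $w$ vanishes to infinite order, both orders are infinite.
\end{proof}

Definition \ref{def:type} also makes sense for tuples of nonzero formal series in $t\,\C[[t]]^n$. By truncation, the suprema are the same whether $\varphi,\psi$ are formal or convergent. The type is unchanged by reparametrizing the branches and by the action of $GL_n(\C)$.

\begin{lem}\label{lem:type}
Let $u_1,\dots,u_r$ be distinct branches of a simple curve at $p$. Their type equals that of $(u_1^\hol,\dots,u_r^\hol)$, and all $e_i(\zeta)$ and $\kappa_{il}$ are finite.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{eq:subst} and Lemma \ref{lem:contact}. By the theorem of Micallef and White (\cite[Theorem 6.2]{MW}, \cite[Theorem E.1.1]{MS}), there are a $C^1$ chart at $p$ and $C^1$ charts of the domains in which all $u_i$ become holomorphic polynomial maps $F_i$. Since the curve is simple, the holomorphic maps $F_i(s)-F_l(t)$, for $i\ne l$, and $(F_i(s)-F_i(t))/(s-t)$ have no zero near $(0,0)$ except possibly $(0,0)$. The Nullstellensatz gives $c,C>0$ with
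\[
|F_i(s)-F_l(t)|\ge c(|s|+|t|)^C,\qquad |F_i(s)-F_i(t)|\ge c|s-t|(|s|+|t|)^C
\]
near the origin. Such inequalities are preserved by bi-Lipschitz changes of charts. So they hold for the $u_i$, and they bound the suprema in Definition \ref{def:type}.
\end{proof}

From now on all types have finite entries. We compute them by Puiseux expansions. Let $h=(h_1,\dots,h_r)$ be a formal tuple. Choose linear coordinates $(x,y)\in\C\times\C^{n-1}$ such that $x\circ h_i$ has order $m_i$ for every $i$. Choose roots $\sigma_i$ with $x\circ h_i=\sigma_i^{m_i}$. Then
\[
h_i\circ\sigma_i^{-1}(t)=\Bigl(t^{m_i},\ \sum_{e\in\frac1{m_i}\Z,\ e\ge1}a_{i,e}\,t^{m_ie}\Bigr),\qquad a_{i,e}\in\C^{n-1}.
\]
Put $q=\prod m_i$. A \emph{sheet} of the $i$-th branch is a pair $\alpha=(i,\zeta)$ with $\zeta^{m_i}=1$, and we abbreviate $(i,1)$ to $i$. Set
\[
\pi_\alpha(t)=\zeta t^{q/m_i},\qquad Q_\alpha=h_i\circ\sigma_i^{-1}\circ\pi_\alpha,\qquad
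\kappa(\alpha,\alpha')=\tfrac1q\ord(Q_\alpha-Q_{\alpha'}).
\]
We have the ultrametric inequality $\kappa(\alpha,\alpha'')\ge\min\{\kappa(\alpha,\alpha'),\kappa(\alpha',\alpha'')\}$. The substitutions $t\mapsto\lambda t$ with $\lambda^q=1$ permute the sheets, preserve $\kappa$, and act transitively on the sheets of each branch. We claim that
\begin{equation}\label{eq:puiseux}
e_i(\zeta)=\kappa((i,\zeta),i),\qquad \kappa_{il}=\max_\zeta\kappa((i,\zeta),l).
\end{equation}
Indeed, let $Q,Q'$ be series of order $d$ with first component $t^d$, and let $\psi=\lambda t+\cdots$ be invertible. If $\lambda^d\ne1$, then $Q-Q'\circ\psi$ has the least possible order $d$. Suppose $\lambda^d=1$ and $\psi-\lambda t$ has order $s$. The first component of $Q-Q'\circ\psi$ has order exactly $d+s-1$, while $Q'\circ\psi-Q'(\lambda t)$ has order at least $d+s-1$. Hence $\ord(Q-Q'\circ\psi)\le\ord(Q(t)-Q'(\lambda t))$. With $d=m_i$ this gives the first formula. For the second, write the two substitutions in Definition \ref{def:type} as powers of invertible germs and take $d=m_im_l$.

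By \eqref{eq:puiseux} and transitivity, the $\kappa_{il}$ also satisfy the ultrametric inequality. Moreover $e_i(\zeta)$ is the least $e$ with $a_{i,e}\neq0$ and $\zeta^{m_ie}\ne1$. So $E_i$ consists of the exponents occurring in the series that do not lie in the group generated by $1$ and the smaller occurring exponents. It follows that $E_i$ determines the function $e_i$, and that $1$ and $E_i$ generate $\frac1{m_i}\Z$. Another series of multiplicity $m_i$ has the same set $E_i$ exactly when
\begin{equation}\label{eq:support}
E_i\subset\{e\mid a_{i,e}\ne0\}\subset A_i.
\end{equation}
Composing $y$ with a generic linear function $\C^{n-1}\to\C$ changes no $\kappa(\alpha,\alpha')$. Thus every type is the type of a plane curve.

Let $\rho(\tau)$ be the largest of the numbers $m_i$, $m_ie$ with $e\in E_i$, and $m_i\kappa_{il}$. Let $W_\tau\subset(H^\rho)^r$ be the set of tuples that have a common base point and have type $\tau$, with a fixed numbering of the branches.

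\begin{prop}\label{prop:model}
Let $\rho\ge\rho(\tau)$.
\begin{enumerate}
\item Whether a formal tuple has type $\tau$ depends only on its truncation at degree $\rho$.
\item $W_\tau$ is an invariant submanifold of real codimension $2\cod(\tau)+2r$.
\item Locally on $W_\tau$, the $\sigma_i$ modulo $t^{\rho-m_i+2}$ can be chosen to vary smoothly, and then all $\kappa(\alpha,\alpha')$ are constant.
\end{enumerate}
\end{prop}

\begin{proof}
The truncation of $h_i$ determines, up to the choice of the root, $\sigma_i$ modulo $t^{\rho-m_i+2}$ and the $a_{i,e}$ with $m_ie\le\rho$. Conversely these data determine the truncation. Together with \eqref{eq:puiseux} this proves (1). It also shows that these data are local holomorphic coordinates on the linear space of polynomials of order at least $m_i$, near any polynomial whose $x$-component has order $m_i$.

By $GL_n(\C)$-invariance, $W_\tau$ is a locally trivial bundle over the diagonal of $M^r$. So we work in one fiber, near a tuple $h^0$ of type $\tau$, among tuples with multiplicities $m_i$. Let $\kappa^0$ be the function $\kappa$ of $h^0$. Nonzero coefficients stay nonzero nearby. Hence the first inclusion in \eqref{eq:support} persists, and
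\begin{equation}\label{eq:usc}
\kappa(\alpha,\alpha')\le\kappa^0(\alpha,\alpha').
\end{equation}
For $i\ge2$ choose $l(i)<i$ with $\kappa_{i\,l(i)}=\kappa_i$. Choose the roots $\sigma_i$ successively so that $\kappa^0(i,l(i))=\kappa_i$. Then the expansions of $h_i^0$ and $h^0_{l(i)}$ agree below $\kappa_i$, and so do the sets $A_i$ and $A_{l(i)}$. We claim that a tuple near $h^0$ has type $\tau$ if and only if
\begin{equation}\label{eq:linear}
a_{i,e}=0\quad(e\notin A_i),\qquad a_{i,e}=a_{l(i),e}\quad(i\ge2,\ e\in A_i,\ e<\kappa_i).
\end{equation}
Here and below $A_i$, $\kappa_i$ and $\kappa_{il}$ are the data of $\tau$.

Assume \eqref{eq:linear}. The sets $E_i$ are correct by \eqref{eq:support}, and $\kappa(i,l(i))\ge\kappa_i$. By induction on $i$ we get $\kappa(i,l)\ge\kappa_{il}$ for all $l<i$, since for $l\neq l(i)$
\[
\kappa(i,l)\ge\min\{\kappa(i,l(i)),\kappa(l(i),l)\}\ge\min\{\kappa_i,\kappa_{l(i)l}\}\ge\kappa_{il}.
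\]
By \eqref{eq:usc}, no pair of sheets of these two branches has contact larger than $\kappa_{il}$. So $\kappa(i,l)=\kappa_{il}$, and the type is $\tau$.

Conversely, assume that the type is $\tau$. The first equations in \eqref{eq:linear} follow from \eqref{eq:support}. Some sheet $\alpha$ of the $i$-th branch has $\kappa(\alpha,l(i))=\kappa_i$. By \eqref{eq:usc}, $\kappa^0(\alpha,l(i))\ge\kappa_i$, and hence $\kappa^0(\alpha,i)\ge\kappa_i$. Since $E_i$ determines $e_i$, we have $\kappa(\alpha,i)=\kappa^0(\alpha,i)$. Therefore $\kappa(i,l(i))\ge\kappa_i$, which gives the remaining equations.

The system \eqref{eq:linear} is linear and triangular, of rank $(n-1)N(\tau)$. Fixing the multiplicities costs $n(m-r)$ complex conditions, and the diagonal of $M^r$ has real codimension $2n(r-1)$. Adding these proves (2).

Finally, let $\alpha$ be a sheet of the $i$-th branch and $l\neq i$. Since $\kappa(i,l)=\kappa_{il}$ is maximal, the ultrametric inequality gives $\kappa(\alpha,l)=\min\{\kappa(\alpha,i),\kappa_{il}\}$. With transitivity, this proves (3).
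\end{proof}

Let $u_1,\dots,u_r$ be $J$-holomorphic germs of type $\tau$, and let $\rho\ge\rho(\tau)$. Replace $u_i$ by $u_i\circ\sigma_i^{-1}$, where $\sigma_i$ is now truncated to a polynomial of degree $\rho-m_i+1$. Then the polynomial $P_i=\ev(u_i)$ has first component $t^{m_i}$, and we call the germs \emph{normalized}. For distinct sheets $\alpha=(i,\zeta)$ and $\alpha'=(l,\zeta')$, put $k=q\kappa(\alpha,\alpha')$. By \eqref{eq:subst}, Lemma \ref{lem:contact} and the choice of $\rho$, there is a vector $b\neq0$ with $x(b)=0$ such that
\begin{equation}\label{eq:leading}
\begin{aligned}
u_i\circ\pi_\alpha-u_l\circ\pi_{\alpha'}&=bt^k+O(|t|^{k+1}),\\
P_i\circ\pi_\alpha-P_l\circ\pi_{\alpha'}&=bt^k+O(|t|^{k+1}).
\end{aligned}
\end{equation}

\section{Fredholm framework}\label{sec:fredholm}

Let $D$ be the linearized Cauchy--Riemann operator of a $J$-holomorphic map $u$. It satisfies $D(du(X))=du\circ\delbar X$ for vector fields $X$ on the domain. We use the Sobolev spaces $W^{K,2}$, where $K\ge\rho+3$ is as large as needed.

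\begin{lem}\label{lem:local}
Let $u$ be $J$-holomorphic near $0\in\C$. On a sufficiently small disc $\Delta$ about $0$, the map $\xi\mapsto(D\xi,d\ev(\xi))$ from $W^{K,2}(\Delta,u^*TM)$ to $W^{K-1,2}\times T_{\ev(u)}H^\rho$ is onto.
\end{lem}

\begin{proof}
In a complex trivialization, $D=\delbar+A$ with $A$ real linear. On the unit disc the map $\xi\mapsto(\delbar\xi,\xi(0),\del\xi(0),\dots,\del^\rho\xi(0))$ is onto. Rescaling a disc of radius $\eps$ to the unit disc replaces $A$ by $\eps A(\eps t)$. So on a small disc the same map with $D$ in place of $\delbar$ is onto.

The lowest Taylor term of a solution of $D\xi=0$ is holomorphic. Hence there is a solution $\xi=at^k+O(|t|^{k+1})$ for every $a\in T_{u(0)}M$ and $0\le k\le\rho$. For $k=0$ it moves the base point by $a$. For $k\ge1$ it fixes the base point and the coefficients of degree below $k$, and moves the coefficient of degree $k$ by $I_Ja$. Thus $d\ev$ maps $\ker D$ onto $T_{\ev(u)}H^\rho$.
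\end{proof}

Let $\CM_k(J;\beta)$ be the space of simple curves with $k$ distinct marked points $z=(z_1,\dots,z_k)$. For an invariant submanifold $W\subset(H^\rho)^k$, let $\CM_k(J;\beta;W)$ be the subset on which the jets at the marked points lie in $W$. By invariance, this condition does not depend on local coordinates.

We use the usual local description of $\CM_k(J;\beta)$ near $(j,u,z)$. On each component of $\Sigma$ choose three unmarked injective points $w_a$, and choose local submanifolds $Z_a\subset M$ of codimension two meeting $u$ transversally at $u(w_a)$. Choose a Teichm\"uller slice $\CT$ through $j$ for the pointed surface $(\Sigma,w)$. We identify $T_j\CT$ with a complement in $\Omega^{0,1}(T\Sigma)$ of
\[
\{\delbar X\mid X(w_a)=0\text{ for all }a\}.
\]
The annihilator of this space consists of meromorphic quadratic differentials. We may therefore assume that all members of $\CT$ equal $j$ on small coordinate discs $\Delta_i$ about the $z_i$. Put
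\[
\CB=\CT\times\{u'\in W^{K,2}(\Sigma,M)\mid u'(w_a)\in Z_a\}\times\prod_i\Delta_i
\]
and
\[
\Upsilon(J';j',u',z')=\bigl(\delbar_{j',J'}u',\ (\ev(u'(z'_i+\cdot\,)))_{i=1}^k\bigr).
\]
This map is of class $C^{K-\rho-2}$. Near the given point, the zeros of its first component parametrize the marked $J'$-holomorphic curves.

At a point of $\CM_k(J;\beta;W)$, linearizing with $J$ fixed gives
\begin{equation}\label{eq:L}
L(b,\xi,v)=\Bigl(D\xi+du\circ b,\ \bigl(d\ev(\xi+du(v_i))\bigr)_{i=1}^k\bmod TW\Bigr),
\end{equation}
where $v_i$ is regarded as a constant vector field on $\Delta_i$. The operator $L$ is Fredholm of index $2\iota+2k-\codim W$. We call the point \emph{regular} if $L$ is onto. This means that $u$ is Fredholm regular and that the jet evaluation map on $\CM_k(J;\beta)$ is transverse to $W$. Since $W$ is invariant, regularity does not depend on the choices made.

An element of the annihilator of the image of $L$ is a pair $(\eta,\lambda)$, where $\eta$ is a distribution and $\lambda$ is a covector vanishing on $TW$. On $\Sigma^\circ=\Sigma\setminus\{z_i,w_a\}$ we have $D^*\eta=0$, so $\eta$ is smooth there.

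\begin{lem}\label{lem:support}
If $(\eta,\lambda)$ annihilates the image of $L$ and $\eta$ vanishes on $\Sigma^\circ$, then $\eta=0$ and $\lambda=0$.
\end{lem}

\begin{proof}
Let $\gamma\in\Omega^{0,1}(u^*TM)$ be smooth and let $\theta$ be a tangent vector to $(H^\rho)^k$. Apply Lemma \ref{lem:local} at each $z_i$ and $w_a$ and cut off. This gives $\xi$ with $D\xi=\gamma$ near these points, $\xi(w_a)=0$ and $d\ev(\xi)=\theta$. Since $D\xi-\gamma$ vanishes near the support of $\eta$,
\[
\langle\eta,\gamma\rangle+\lambda(\theta)=\langle\eta,D\xi\rangle+\lambda(d\ev(\xi))=0.
\]
As $\gamma$ and $\theta$ are arbitrary, the lemma follows.
\end{proof}

\section{Equisingular transversality}\label{sec:trans}

\subsection{Statement}

\begin{prop}\label{prop:generic}
For every invariant submanifold $W\subset(H^\rho)^k$ there is a residual set of $J\in\CJ_\omega$ such that, for all $\Sigma$ and $\beta$, every point of $\CM_k(J;\beta;W)$ is regular.
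\end{prop}

We apply this to the following countable family:
\begin{itemize}
\item the empty condition, with $k=0$;
\item for each $(n_1,\dots,n_k)$, the submanifold $W_{\vec n}$ on which the $i$-th polynomial has order greater than $n_i$, with $\rho\ge\max n_i$;
\item for each numbered singularity profile, $W_{\vec\tau}=\prod_{\tau\in\vec\tau}W_\tau$, with $\rho\ge\max\rho(\tau)$.
\end{itemize}
Define $\Jes$ to be the intersection of the resulting residual sets.

By Lemma \ref{lem:type} and Proposition \ref{prop:model}, $\CM_k(J;\beta;W_{\vec\tau})$ consists of the curves whose marked branches have the prescribed types. Such curves may have other singularities. If $u$ has profile exactly $\vec\tau$, a \emph{full marking} is a numbering $z$ of all preimages of its singular points, grouped by singular point, such that $(u,z)\in\CM_k(J;\beta;W_{\vec\tau})$. Theorem \ref{thm:main} is contained in the following statement.

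\begin{thm}\label{thm:marked}
Let $J\in\Jes$. Then $\CM_k(J;\beta;W_{\vec\tau})$ is a smooth manifold of dimension $2\iota-2\cod(\vec\tau)$, and its forgetful map to $\CM(J;\beta)$ is an immersion. If $z$ is a full marking of $u$, this map embeds a neighborhood of $(u,z)$ onto a neighborhood of $u$ in $\CM(J;\beta;\vec\tau)$.
\end{thm}

\subsection{Proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Fix $\Sigma$, $\beta$ and a point of $\CM_k(J;\beta;W)$. A variation $Y$ of $J$ that vanishes near the points $u(z_i)$ adds $(\frac12Y\circ du\circ j,0)$ to \eqref{eq:L}. At an immersed point, $Y\circ du\circ j$ can be any antilinear map, also in the compatible case \cite[Lemma 3.2.2]{MS}. Suppose $(\eta,\lambda)$ annihilates the image of $L$ and all these terms. Taking $Y$ with small support shows that $\eta$ vanishes at the injective points of $\Sigma^\circ$, which are dense. By Lemma \ref{lem:support}, $(\eta,\lambda)=0$. So finitely many compactly supported variations span $\coker L$.

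We have $Y=[S,J]$ for $S=\frac12JY$, and $S$ is infinitesimally symplectic in the compatible case. We thus obtain a finite-dimensional space $\mathcal S$ of compactly supported endomorphism fields such that the map
\begin{equation}\label{eq:augmented}
(S,\mathbf x)\longmapsto\Upsilon(e^SJ'e^{-S};\mathbf x),\qquad(S,\mathbf x)\in\mathcal S\times\CB,
\end{equation}
is transverse to $0\times W$ whenever $J'$ is near $J$, $S$ is small, and $\mathbf x$ lies in a small open ball about the given point.

Let $\CN$ be the set of solutions $(J',\mathbf x)$ of $\Upsilon\in0\times W$ with $J'$ in a smaller closed neighborhood and $\mathbf x$ in a smaller closed ball. Since $W$ is locally closed, elliptic regularity shows that $\CN\to\CJ_\omega$ is proper if these are small enough. Hence the set of $J'$ over which $\CN$ has a nonregular point is closed. It has empty interior. Indeed, for fixed $J'$ the solutions of \eqref{eq:augmented} form a finite-dimensional manifold, and for large $K$ Sard's theorem gives arbitrarily small regular values $S$ of its projection to $\mathcal S$. All points of $\CN$ over the corresponding $e^SJ'e^{-S}$ are regular.

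The space of all solutions, with $J$ varying, is second countable. So countably many sets $\CN$ cover it, and there are only countably many $\Sigma$ and $\beta$.
\end{proof}

The next lemma gives the immersion property. We allow poles for use in Section \ref{sec:realize}.

\begin{lem}\label{lem:slide}
Let $J$ be arbitrary, and let $u_1,\dots,u_r$ be $J$-holomorphic germs of type $\tau$ with $\sum m_i\ge2$. Let $\xi_i$ be smooth solutions of $D\xi_i=0$ such that $(d\ev(\xi_i))_i$ is tangent to $W_\tau$. If $\xi_i=du_i(X_i)$ for meromorphic vector fields $X_i$, then every $X_i$ is holomorphic and vanishes at $0$.
\end{lem}

\begin{proof}
We may assume that the $u_i$ are normalized. By Lemma \ref{lem:local} and the implicit function theorem, there are smooth families $u_i^\eps$ of $J$-holomorphic discs with jets in $W_\tau$, such that $u_i^0=u_i$ and the derivative at $\eps=0$ is $\xi_i$. Let $\sigma_i^\eps$ be normalizing polynomials as in Proposition \ref{prop:model}(3), with $\sigma_i^0(t)=t$. For $\alpha=(i,\zeta)$ put $v_\alpha^\eps=u_i^\eps\circ(\sigma_i^\eps)^{-1}\circ\pi_\alpha$ and $v_\alpha=v_\alpha^0$. Writing a dot for the derivative at $\eps=0$, we have
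\[
\dot v_\alpha=dv_\alpha(X_\alpha),\qquad X_\alpha=\pi_\alpha^*(X_i-\dot\sigma_i).
\]

Fix a sheet $\alpha'$. As $\sum m_i\ge2$, there is another sheet $\alpha$. Put $k=q\kappa(\alpha,\alpha')$, which does not depend on $\eps$. In the standard chart at $u_i(0)$, the Taylor coefficients of $v_\alpha^\eps-v_{\alpha'}^\eps$ of degree below $k$ vanish for all $\eps$. Differentiating gives
\[
dv_\alpha(X_\alpha-X_{\alpha'})+d(v_\alpha-v_{\alpha'})(X_{\alpha'})=O(|t|^k).
\]
We have $v_\alpha=at^q+O(|t|^{q+1})$ with $x(a)=1$. Put $f=qt^{q-1}(X_\alpha-X_{\alpha'})$ and $g=kt^{k-1}X_{\alpha'}$. By \eqref{eq:leading}, the left side above equals
\[
fa+gb+O\bigl(|t|(|f|+|g|)\bigr).
\]
The vectors $a$ and $b$ are linearly independent over $\C$. Hence $g=O(|t|^k)$, that is, $X_{\alpha'}=O(|t|)$.

Pulling back by a map of order $d$ takes a vector field of order $s$ to one of order $d(s-1)+1$. So $X_l-\dot\sigma_l$ has order at least one, where $l$ is the branch of $\alpha'$. Since $\dot\sigma_l(0)=0$ and $\alpha'$ was arbitrary, the lemma follows.
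\end{proof}

The proof of the following lemma occupies Section \ref{sec:separation}.

\begin{lem}\label{lem:match}
Let $J$ be arbitrary, and let $z$ be a full marking of $u\in\CM(J;\beta;\vec\tau)$.
\begin{enumerate}
\item If $J_\nu\to J$ and $(u_\nu,z_\nu)\in\CM_k(J_\nu;\beta;W_{\vec\tau})$ converges to $(u,z)$, then $u_\nu$ has profile exactly $\vec\tau$ for large $\nu$.
\item If $u_\nu\to u$ in $\CM(J;\beta;\vec\tau)$, then a subsequence has full markings $z_\nu$ with $(u_\nu,z_\nu)\to(u,z)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:marked}]
By Proposition \ref{prop:model}, $\codim W_{\vec\tau}=2\cod(\vec\tau)+2k$. Regularity gives smoothness and the dimension. A tangent vector in the kernel of the forgetful map has the form $(0,0,v)$. Lemma \ref{lem:slide}, applied to each group of branches with $X_i=v_i$, shows that $v=0$.

Let $z$ be a full marking. A small neighborhood $U$ of $(u,z)$ is embedded by the forgetful map. By Lemma \ref{lem:match}(1) we may assume that its image lies in $\CM(J;\beta;\vec\tau)$. By Lemma \ref{lem:match}(2) the image contains all points of $\CM(J;\beta;\vec\tau)$ close to $u$. This proves Theorem \ref{thm:marked}, and with it Theorem \ref{thm:main}.
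\end{proof}

\section{Separation of singular points: Proof of Lemma \ref{lem:match}}\label{sec:separation}

We first show that a singular point of constant type stays uniformly isolated.

\begin{lem}\label{lem:uniform}
Let $J_\nu\to J$, and let $J_\nu$-holomorphic discs $u_{\nu,i}$ converge in $C^\infty$ to $u_i$ for $1\le i\le r$. Suppose that all the tuples $(u_{\nu,i})_i$ and $(u_i)_i$ have the same numbered type at $0$. Then there is $\delta>0$ such that, for large $\nu$ and $|s|,|t|\le\delta$,
\begin{enumerate}
\item $du_{\nu,i}(t)\ne0$ if $t\ne0$;
\item $u_{\nu,i}(s)=u_{\nu,l}(t)$ only if $s=t=0$ or $(i,s)=(l,t)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition \ref{prop:model}(3), we can pass to standard charts and normalize all the tuples while keeping the convergence. The orders $k$ in \eqref{eq:leading} are then independent of large $\nu$, and the vectors $b$ converge to nonzero limits. All the following estimates are therefore uniform, and we drop $\nu$.

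Put $R_i=u_i-P_i$. By Lemma \ref{lem:contact}, $R_i=O(|t|^{m_i+1})$. With $x=t^{m_i}$ this gives
\begin{equation}\label{eq:dR}
|dR_i|\le C|t|\,|dx|,\qquad |dx|\le|dP_i|\le C|dx|,
\end{equation}
which proves (1). We claim that for every $\eps>0$ there is $\delta>0$ with
\begin{equation}\label{eq:lip}
|R_i(s)-R_l(t)|\le\eps\,|P_i(s)-P_l(t)|\qquad(|s|,|t|\le\delta).
\end{equation}

Suppose first that $s^{m_i}=t^{m_l}$, and write this number as $\theta^q$. Then $s=\pi_\alpha(\theta)$ and $t=\pi_{\alpha'}(\theta)$ for some sheets $\alpha,\alpha'$. If these coincide, both sides of \eqref{eq:lip} vanish. Otherwise \eqref{eq:leading} gives \eqref{eq:lip} with $C|\theta|$ in place of $\eps$.

In general, lift the segment from $s^{m_i}$ to $t^{m_l}$ through the $m_i$-th power map, starting at $s$ and ending at some $s'$. The length of the segment is at most $\ell=|P_i(s)-P_l(t)|$. Integrating \eqref{eq:dR} gives $|R_i(s)-R_i(s')|\le o(1)\ell$ as $\delta\to0$, and $|P_i(s')-P_l(t)|\le(1+C)\ell$. The first case applies to $(s',t)$, and \eqref{eq:lip} follows.

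Take $\eps<1$. Then $u_i(s)=u_l(t)$ implies $P_i(s)=P_l(t)$. In particular $s^{m_i}=t^{m_l}$, and \eqref{eq:leading} forces $\theta=0$ or $\alpha=\alpha'$ when $\delta$ is small. This is (2).
\end{proof}

\begin{rem}\label{rem:lipschitz}
By \eqref{eq:lip}, $P_i(t)\mapsto R_i(t)$ is a well-defined $\eps$-Lipschitz map. Extend it to $\C^n$ by Kirszbraun's theorem and add the identity. The result is a bi-Lipschitz homeomorphism that takes the germ of the polynomial curve to that of the $J$-holomorphic curve. For complex curves, the type is equivalent to the outer bi-Lipschitz type, and in the plane to the embedded topological type; see \cite{NP} and its references. So the same holds for $J$-holomorphic curves. We do not use this below.
\end{rem}

When curves converge, we choose representatives that converge in $C^\infty$ and whose complex structures agree near the finitely many points under discussion.

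\begin{proof}[Proof of Lemma \ref{lem:match}(1)]
Otherwise a subsequence has critical points, or pairs of distinct points with equal images, other than those prescribed by $z_\nu$. We may assume that they converge. A limit of critical points is critical, and so is the common limit of a colliding pair. So in every case the limits lie over a singular point of $u$, and are marked points. This contradicts Lemma \ref{lem:uniform}.
\end{proof}

For part (2), define the \emph{complexity} of a type to be the triple
\[
\Bigl(m,\ -r,\ \sum_{i}\sum_{\zeta\neq1}e_i(\zeta)+\sum_{i<l}\kappa_{il}\Bigr),
\]
and order such triples lexicographically.

\begin{lem}\label{lem:complexity}
Let $u_\nu\to u$ in $\CM(J;\beta)$. Let $p_\nu$ be singular points of $u_\nu$ of a fixed numbered type $\tau'$, whose preimages $z_{\nu,a}$ converge. Then $p=\lim p_\nu$ is a singular point of $u$, and the complexity of its type $\tau$ is at least that of $\tau'$. If equality holds, the limits of the $z_{\nu,a}$ are distinct, they exhaust $u^{-1}(p)$, and the branches there have numbered type $\tau'$.
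\end{lem}

\begin{proof}
Let $z\in u^{-1}(p)$ have multiplicity $m(z)$. We first show that the multiplicities at the points $z_{\nu,a}$ tending to $z$ add up to at most $m(z)$. In a chart, $w_\nu=u_\nu-p_\nu$ solves $\del_{t_1}w_\nu+J(u_\nu)\del_{t_2}w_\nu=0$. After a convergent sequence of smooth changes of frame, it satisfies $|\delbar w_\nu|\le C|w_\nu|$. The similarity principle \cite[\S2.3]{MS} then gives, on a fixed small disc, $w_\nu=G_\nu f_\nu$, where $f_\nu$ is holomorphic and the matrices $G_\nu$ are uniformly close to the identity and bounded in $W^{1,4}$. A subsequence of $f_\nu$ converges uniformly to a holomorphic map vanishing at $z$ to order $m(z)$. Hurwitz's theorem, applied to a component of that order, gives the bound.

It follows that $m(\tau)\ge m(\tau')\ge2$, so $p$ is singular. If $m(\tau)=m(\tau')$, every point of $u^{-1}(p)$ is a limit, so $r(\tau)\le r(\tau')$. If also $r(\tau)=r(\tau')$, the branches correspond bijectively and have equal multiplicities. Their jets converge. By \eqref{eq:puiseux} and \eqref{eq:usc}, each $e_i(\zeta)$ and each $\kappa_{il}$ of the limit is at least that of $\tau'$. Equality of the sums forces equality of all terms.
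\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:match}(2)]
Choose full markings of the $u_\nu$ and pass to a subsequence along which all marked points converge. Call a sequence of singular points \emph{good} if equality holds for it in Lemma \ref{lem:complexity}. By Lemma \ref{lem:uniform}, the limit of a good sequence is not the limit of any other of our sequences.

We show by descending induction on the complexity that all the sequences are good and that their limits exhaust the singular points of $u$. Suppose that every singular point of $u$ of complexity greater than $c$ is the limit of a good sequence. A sequence of complexity $c$ cannot tend to one of these points. So its limit has complexity $c$, and it is good. Distinct good sequences have distinct limits. Since $u_\nu$ and $u$ have the same number of singular points of complexity $c$, every such point of $u$ is reached. This completes the induction. Renumbering the marked points according to their limits gives $z_\nu\to z$.
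\end{proof}

\section{Collision of ramification points}\label{sec:collision}

For $d\ge1$, let $V_d$ be the space of $n$-tuples of complex polynomials $P=(P^1,\dots,P^n)$ with
\[
\deg(P^1-t^d)\le d-2,\qquad \deg P^a\le d-1\quad(a\ge2).
\]
It is an affine space of complex dimension $nd-1$, and we take $(t^d,0,\dots,0)$ as its origin.

\begin{prop}\label{prop:normal}
Let $J\in\Jes$, and let $u\in\CM(J;\beta)$ have ramification divisor $\sum_{i=1}^k d_iz_i$, with the $z_i$ distinct. Then $u$ has a neighborhood $U$ with smooth functions $c_i:U\to\C$ and a smooth submersion
\[
\Phi=(\Phi_1,\dots,\Phi_k):U\to V=\prod_iV_{d_i},\qquad\Phi(u)=0,\quad c_i(u)=0,
\]
with the following property. For $u'\in U$, the divisor $R(u')$ is supported in coordinate discs $\Delta_i$ centered at the $z_i$, and its part in $\Delta_i$ is the translate by $c_i(u')$ of the zero divisor of $\gcd\Phi_i(u')$.
\end{prop}

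\begin{proof}
Represent the curves near $u$ by a smooth family as in Section \ref{sec:fredholm}, with fixed complex structure on the $\Delta_i$. Their critical points lie in these discs. Fix $i$ and put $d=d_i$.

On $\Delta_i$, both $\del_{t_1}u'$ and $J\del_{t_1}u'=\del_{t_2}u'$ lie in the kernel of the linearized operator $D$ of $u'$. So $\del_{t_1}u'$ is annihilated by the complex linear part $\frac12(D-JDJ)$. In a smooth family of complex trivializations this operator is $\delbar+A_{u'}$, with $A_{u'}$ complex linear. Shrink the disc and rescale it, so that $A_{u'}$ is small. With a fixed right inverse $T$ of $\delbar$, solve $G+T(A_{u'}G)=1$ in $W^{K,2}$ by a Neumann series. The solution $G_{u'}$ is invertible and depends smoothly on $u'$, and $f_{u'}=G_{u'}^{-1}\del_{t_1}u'$ is holomorphic.

The map $f_u$ vanishes to order $d$ at $0$, and we may assume that its first component has exactly this order. Weierstrass preparation and division on a smaller disc give
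\[
f^1_{u'}=g^1_{u'}P^1_{u'},\qquad f^a_{u'}=g^a_{u'}P^1_{u'}+P^a_{u'}\quad(a\ge2).
\]
Here $g^1_{u'}$ has no zeros, $P^1_{u'}$ is monic of degree $d$ with all its roots in the disc, and $\deg P^a_{u'}<d$. All these functions are given by Cauchy integrals, so they depend smoothly on $u'$. Let $c_i(u')$ be the mean of the roots of $P^1_{u'}$, and put $\Phi_i(u')(t)=P_{u'}(t+c_i(u'))$. Then
\begin{equation}\label{eq:factor}
\del_{t_1}u'(t+c_i(u'))=\Gamma_{u'}(t)\,\Phi_i(u')(t),
\end{equation}
where $\Gamma_{u'}$ is an invertible matrix depending smoothly on $u'$. This gives the statement about $R(u')$.

It remains to show that $d\Phi$ is onto at $u$. Let $\dot u\in\ker d\Phi$, and let $\xi_i$ be the corresponding variation of $t\mapsto u'(t+c_i(u'))$ in a fixed chart. Differentiating \eqref{eq:factor} gives $\del_{t_1}\xi_i=O(|t|^{d_i})$. The relation $\del_{t_2}u'=J\del_{t_1}u'$ gives the same bound for $\del_{t_2}\xi_i$. So $\xi_i$ is constant up to $O(|t|^{d_i+1})$. Therefore $(\dot u,(dc_i(\dot u))_i)$ lies in the kernel of the operator $L$ for the condition $W_{(d_1,\dots,d_k)}$. By regularity this kernel has dimension
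\[
2\iota+2k-2n\sum d_i=\dim U-\dim_{\mathbb R}V.
\]
Thus $\dim\ker d\Phi\le\dim U-\dim_{\mathbb R}V$, and $d\Phi$ is onto. Now shrink $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:collision}]
(1) Use Proposition \ref{prop:normal} near a given curve. If the marked points are near its critical points, subtract from each of them the function $c$ of its disc. Together with $\Phi$, this gives a submersion from the fiber product to $V\times\C^k$. Consider one factor $V_d$, and let $Q=\prod(t-z_i)^{n_i}$ be the product over the marked points in the corresponding disc. Let $d'$ be its degree. The condition is that the remainders of $P^1,\dots,P^n$ modulo $Q$ vanish. This condition is closed, and so is the requirement that the marked points be critical.

At a point of our set, we have $d'\le d$, $P=(t^d,0,\dots,0)$ and $z_i=0$. There the derivative of the remainder map is
\[
(\dot P,\dot z)\longmapsto\Bigl(\dot P^1+t^{d-1}\sum n_i\dot z_i,\ \dot P^2,\dots,\dot P^n\Bigr)\bmod t^{d'}.
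\]
It is onto $\C^{nd'}$, both for $d'<d$ and for $d'=d$. Summing over the discs gives (1).

(2) Partition $V$ according to the combined list of multiplicities of the roots of the greatest common divisors in all factors. This is a finite partition into semialgebraic sets, and the ramification strata in $U$ are their preimages under $\Phi$. The list $(d_1,\dots,d_k)$ occurs only at the origin. Indeed, its sum forces $P^a=0$ for $a\ge2$ in each factor, and its length then forces $P^1=t^{d_i}$. So the stratum through $u$ is $\Phi^{-1}(0)$, an embedded submanifold of the stated codimension.

By the submersion theorem, the stratification near $u$ is diffeomorphic to the product of a Euclidean space with our partition near $0\in V$. In particular the pieces of the partition are manifolds near $0$. A semialgebraic manifold satisfies Whitney's conditions over any point of its closure, by the curve selection lemma, and these conditions pass to the product. The frontier condition follows from (3).

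(3) The condition is necessary because the greatest common divisor of a point of $V_d$ has degree at most $d$. Conversely, prescribe multiplicities with sum $d'\le d$. Choose a monic polynomial $Q$ with these root multiplicities and a monic polynomial $S$ of degree $d-d'$, such that the roots of $QS$ are small and have sum zero. Take $P=(QS,\eps Q,0,\dots,0)$ if $d'<d$, and $P=(Q,0,\dots,0)$ if $d'=d$. These points of $V_d$ are arbitrarily close to the origin and have greatest common divisor $Q$. Since $\Phi$ is open, the condition is sufficient.
\end{proof}

\begin{rem}
In \cite[Theorem 1.4(2)]{Oh}, the map that forgets one marked ramification point is stated to be an embedding. This needs a restriction: a curve with two additional ordinary cusps has two preimages, and such curves occur by Theorem \ref{thm:realize}(3). For this reason our embedded strata prescribe the whole profile.
\end{rem}

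\section{Finiteness and realization of singularity profiles}\label{sec:realize}

\begin{proof}[Proof of Theorem \ref{thm:realize}(1)]
The inequality follows from Theorem \ref{thm:main}. Since $r\le m$,
\[
\cod(\tau)\ge(n-1)(m+N(\tau))-n.
\]
So $m$ and $N(\tau)$ are bounded. The integers in $[1,\kappa_i)$ are counted by $N(\tau)$. If $m_i\geq2$, so are the numbers $s+1/m_i<\max E_i$ with $s$ a positive integer. Hence all $\kappa_{il}$ and all elements of the $E_i$ are at most $N(\tau)+2$. Their denominators are bounded, so only finitely many types are possible.

Every singular type has $\cod(\tau)\ge1$, except the transverse double point when $n=2$, which has $\cod(\tau)=0$. Thus for $n\ge3$ only finitely many profiles satisfy $\cod(\vec\tau)\le\iota$. For $n=2$, the adjunction inequality \cite[Appendix E]{MS} bounds the number of double points by $\frac12(\beta\cdot\beta-c_1(\beta)+\chi(\Sigma))$.
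\end{proof}

\begin{prop}\label{prop:regularize}
Let $\Sigma$ be connected, let $J$ be arbitrary, and let $z$ be a full marking of $u\in\CM(J;\beta;\vec\tau)$. If $\cod(\vec\tau)\le\iota$, then $(u,z)$ can be made regular for $W_{\vec\tau}$ by an arbitrarily small change of $J$. This change can be taken to vanish along $u(\Sigma)$ and to be supported in any given neighborhood of $u(\Sigma)$.
\end{prop}

\begin{proof}
Suppose that $L$ is not onto, and let $(\eta,\lambda)\ne0$ annihilate its image. By Lemma \ref{lem:support}, $\eta$ does not vanish identically on the connected surface $\Sigma^\circ$. So its zeros there are isolated. Since the index of $L$ is nonnegative, there is also a nonzero $(b,\xi,v)\in\ker L$.

On $\Sigma^\circ$ the map $u$ is an embedding, and $D$ induces a Cauchy--Riemann operator on its normal bundle. This operator annihilates the normal part of $\xi$. We claim that the normal part is not identically zero. Otherwise $\xi=du(X)$ away from the critical points, where $\delbar X+b=0$ and $X(w_a)=0$. Near each $z_i$ we have $b=0$ and $|X|\le C|t|^{1-m_i}$, so $X$ is meromorphic there. By Lemma \ref{lem:slide}, $X+v_i$ is holomorphic and vanishes at $z_i$. Thus $X$ is smooth on $\Sigma$, and the choice of $\CT$ gives $b=0$. Now $X$ is a holomorphic vector field with three zeros. So $X=0$, and then $v=0$, a contradiction.

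Choose a point of $\Sigma^\circ$ at which both $\eta$ and the normal part of $\xi$ are nonzero, and a small ball in $M$ about its image. Choose a variation $Y_0$ of $J$ such that $\langle\eta,Y_0\circ du\circ j\rangle>0$ pointwise on the preimage of the ball. Choose a function $f$, supported in the ball and vanishing on $u(\Sigma)$, such that $df(\xi)$ is nonnegative and not identically zero. Put $S=\frac12fJY_0$ and $J_\eps=e^{\eps S}Je^{-\eps S}$.

Then $u$ is $J_\eps$-holomorphic with the same marked jets. The derivative at $\eps=0$ of the corresponding operators $L_\eps$ satisfies
\[
\dot L(b,\xi,v)=\bigl(\tfrac12df(\xi)\,Y_0\circ du\circ j,\ 0\bigr),
\]
and this has positive pairing with $(\eta,\lambda)$. So the map $\ker L\to\coker L$ induced by $\dot L$ is nonzero. The finite-dimensional reduction of $L_\eps$ is $\eps$ times this map, up to $O(\eps^2)$. Hence $\dim\coker L_\eps<\dim\coker L$ for small $\eps\ne0$. Finitely many such steps make $L$ onto.
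\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realize}(2)]
Proposition \ref{prop:regularize} gives $J_1$ arbitrarily close to $J_0$ for which a fully marked curve $(u,z)$ is regular. By the implicit function theorem, $\CM_k(J;\beta;W_{\vec\tau})$ has a point near $(u,z)$ for every $J$ near $J_1$. By Lemma \ref{lem:match}(1), its profile is exactly $\vec\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realize}(3)]
Let $C\subset M$ be the given symplectic surface, which itself has the empty profile. We first insert an arbitrary nonempty profile $\vec\tau$ into it. Choose a Darboux chart with values in $\C\times\C^2\times\C^{n-3}$ in which $C$ is the first axis. After rescaling $\omega$, we may assume that the chart contains the closed unit disc of this axis.

Every type is that of a plane curve and is determined by a finite jet. So Hermite interpolation gives a polynomial map $F=(F^1,F^2):\C\to\C^2$ and points $z_1,\dots,z_k$ in $\{|t|<\frac14\}$ at which the branches of $F$ form the types in $\vec\tau$, over distinct points of $\C^2$. We can arrange that $F'\neq0$ away from the $z_i$: choose $F^1$ first, and require in addition that $F^2$ have derivative $1$ at the other critical points of $F^1$.

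Let $\chi_1$ be smooth and nondecreasing, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. Let $\chi_2$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. Replace the inclusion of the unit disc by
\[
t\longmapsto\bigl(\chi_1(|t|)\,t,\ \eps\chi_2(|t|)F(t),\ 0\bigr).
\]
The pull-back of $\omega$ has density $\chi_1(\chi_1+|t|\chi_1')+\eps^2|F'|^2$ for $|t|\le\frac12$, and $1+O(\eps^2)$ elsewhere on the disc. For small $\eps$ we obtain a map $\Sigma\to M$ in class $\beta$. It is a positively oriented symplectic immersion away from the $z_i$, and it is holomorphic near them with the prescribed types.

Do this for each of the finitely many profiles with $\cod(\vec\tau)\le\iota$, using disjoint charts and separate copies of $\Sigma$. On the union of small discs about all marked points, the resulting maps have only the prescribed singularities. Since $2n>4$, a generic $C^1$-small perturbation supported away from the marked points removes all other double points, including the intersections between different copies. The symplectic condition is preserved.

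We now have disjoint symplectic surfaces, embedded away from their singular points and complex in Darboux charts near them. Choose a compatible $J_0$ that is standard near the singular points and that preserves the tangent planes and their symplectic complements along the surfaces. It extends over $M$ because the space of compatible linear complex structures is contractible. With the induced complex structures on their domains, all our maps are simple $J_0$-holomorphic curves with the required profiles.

Apply Proposition \ref{prop:regularize} to each curve, in pairwise disjoint neighborhoods. This gives one structure $J_1$ for which all of them are regular. As in the proof of (2), they all persist, with their profiles, for $J$ in a neighborhood of $J_1$.
\end{proof}

\begin{thebibliography}{McS}

\bibitem[Ba]{Ba} J.-F. Barraud, \emph{Courbes pseudo-holomorphes \'equisinguli\`eres en dimension 4}, Bull. Soc. Math. France 128 (2000), 179--206.

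\bibitem[CM]{CM} K. Cieliebak and K. Mohnke, \emph{Symplectic hypersurfaces and transversality in Gromov--Witten theory}, J. Symplectic Geom. 5 (2007), 281--356.

\bibitem[GLS]{GLS} G.-M. Greuel, C. Lossen and E. Shustin, \emph{Introduction to Singularities and Deformations}, Springer, 2007.

\bibitem[IS1]{IS1} S. Ivashkovich and V. Shevchishin, \emph{Structure of the moduli space in a neighborhood of a cusp-curve and meromorphic hulls}, Invent. Math. 136 (1999), 571--602.

\bibitem[IS2]{IS2} S. Ivashkovich and V. Shevchishin, \emph{Local properties of $J$-complex curves in Lipschitz-continuous structures}, arXiv:0707.0771.

\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic Curves and Symplectic Topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem[McS]{McS} D. McDuff and K. Siegel, \emph{Counting curves with local tangency constraints}, arXiv:1906.02394.

\bibitem[MW]{MW} M. Micallef and B. White, \emph{The structure of branch points in minimal surfaces and in pseudoholomorphic curves}, Ann. of Math. 141 (1995), 35--85.

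\bibitem[NP]{NP} W. Neumann and A. Pichon, \emph{Lipschitz geometry of complex curves}, J. Singul. 10 (2014), 225--234.

\bibitem[Oh]{Oh} Y.-G. Oh, \emph{Higher jet evaluation transversality of $J$-holomorphic curves}, arXiv:0904.3573.

\bibitem[OZ]{OZ} Y.-G. Oh and K. Zhu, \emph{Embedding property of $J$-holomorphic curves in Calabi--Yau manifolds for generic $J$}, Asian J. Math. 13 (2009), 323--340.

\bibitem[Sh]{Sh} V. Shevchishin, \emph{Pseudoholomorphic curves and the symplectic isotopy problem}, arXiv:math/0010262.

\bibitem[Ta]{Ta} C. H. Taubes, \emph{Counting pseudo-holomorphic submanifolds in dimension 4}, J. Differential Geom. 44 (1996), 818--893.

\bibitem[We]{We} C. Wendl, \emph{Transversality and super-rigidity for multiply covered holomorphic curves}, arXiv:1609.09867.

\bibitem[Ze]{Ze} K. Zehmisch, \emph{Holomorphic jets in symplectic manifolds}, arXiv:1303.0486.

\bibitem[Zh]{Zh} Z. Zhang, \emph{Area bounds for the genus and total curvature of simple pseudoholomorphic curves}, arXiv:2611.39204.

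\end{thebibliography}

\end{document}
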